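\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Main Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Macroscopic limits of a kinetic model with biochemical pathway]{The macroscopic limits of a kinetic model with biochemical pathway and the exact range of fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
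Run-and-tumble equations with a noisy internal variable have been proposed to explain the long jumps of bacteria that swim at bounded speed. We consider the model of Perthame, Sun and Tang, in which the equilibrium, the noise and the tumbling rate behave like powers of the internal variable, and the internal dynamics is slowed down by a factor $\e^s$. For all admissible values of the three powers and all $s>0$, critical values included, we find the time scale and the limit equation, and we prove strong convergence. Fractional diffusion arises in exactly two regions of parameters, with explicit order and coefficient, and every order in $(0,2)$ occurs. These regions are disjoint from the range in which a fractional limit was stated before. We show that the earlier statement is incorrect: on the time scale used there the limit is zero, because of a boundary term that was left out of a weighted conservation law.
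\end{abstract}

\bigskip
\noindent\textit{Mathematics Subject Classification.} 35B25; 35R11; 82C40; 92C17.\\
\textit{Keywords and phrases.} Kinetic equations; run and tumble; intracellular noise; asymptotic analysis; fractional Laplacian.

\section*{Introduction}

A bacterium such as {\it E.~coli} swims along straight lines and changes direction at random times. The rate of these tumbles is set by a signalling pathway inside the cell. Kinetic equations that carry the state of the pathway as an additional variable were introduced by Erban and Othmer \cite{EO}, and in the parabolic regime they lead to equations of Keller--Segel type. The pathway is noisy, and noise can produce run durations with power-law statistics \cite{TG}. One would like to know when it also changes the equation that governs the population.

Perthame, Sun and Tang \cite{PST} proposed to study this question on the equation
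\begin{equation}\label{kin}
\theta\,\p_t q_\e+\e\,v\cdot\nabla_x q_\e-\e^s\,\p_y\Big(D(y)Q_0(y)\,\p_y\frac{q_\e}{Q_0}\Big)=\Lambda(y)\big(\av{q_\e}-q_\e\big),\qquad q_\e|_{t=0}=q^{in}.
\end{equation}
Here $x\in\R^d$, the velocity $v$ lies on the sphere $\V$ of radius $V_0$, the internal state is $y\in\R$, and $\av\cdot$ is the average for the normalized measure $dv$ on $\V$. The factor $\theta=\theta(\e)$ fixes the time scale. As $y\to-\infty$, the equilibrium $Q_0$, the noise $D$ and the tumbling rate $\Lambda$ behave like $|y|^{-\sigma}$, $|y|^{n+1}$ and $|y|^{-\beta}$. The main theorem of \cite{PST} concerns the range
\begin{equation}\label{old}
1<\sigma<n<\beta+1,\qquad 1+\frac{\sigma-1}{\beta}<s<1+\mu,\qquad \mu:=\frac{n-1}{\beta}.
\end{equation}
It states that, for $\theta=\e^{1+\mu}$, the ratio $q_\e/Q_0$ converges weakly to the solution of
\begin{equation}\label{frac}
\p_t\rho+\nu(-\Delta)^{\alpha/2}\rho=0
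\end{equation}
with $\alpha=1+\mu$. Sun, Tang and Xue \cite{STX} give the analogous statement for a bounded internal variable, starting from the same weighted conservation law. A crossover from ballistic to diffusive motion is proved in \cite{XSZT} for a related model in which $\Lambda$ vanishes on a half-line.

Our goal is to determine the limit of \eqref{kin} for all $\sigma>1$, $\beta>0$, $n\in\R$ and $s>0$. In particular we prove that \eqref{kin} has a fractional diffusion limit, on some time scale, if and only if $\sigma<\beta+1$ and one of the following holds:
\begin{align}
&n<\sigma,\quad 1+\frac{n-1}{\beta}<s<2, &&\text{and then}\quad \alpha=\frac{2(\sigma-n)}{\beta+1-n}\in(0,2);\label{new1}\\
&n<2-\sigma,\quad s<1+\frac{n-1}{\beta}, &&\text{and then}\quad \alpha=\frac{\sigma-n}{1-n}\in(1,2).\label{new2}
\end{align}
So internal noise does produce fractional diffusion at bounded speed, as was proposed in \cite{PST}, and it produces every order in $(0,2)$. But it never does so in the range \eqref{old}. There we show that $q_\e/Q_0\to0$ when $\theta=\e^{1+\mu}$, so that the main theorem of \cite{PST} does not hold as stated.

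The following picture is only a guide to the proofs. At $y=-r$ a cell tumbles at rate $r^{-\beta}$, and the noise changes $r$ by a factor of order one at rate $\e^sr^{n-1}$. In the range \eqref{old}, one of these two rates always exceeds $\e^{s/(1+\mu)}\gg\e$, so no run has macroscopic length. In the range \eqref{new1}, a macroscopic jump is the sum of many runs made during one excursion of $y$ into the tail. In the range \eqref{new2} it is a single run, which lasts until the noise brings $y$ back.

Fractional limits of classical kinetic equations go back to \cite{JKO,MMM}; see also \cite{M} for a moments method and \cite{AMP} for degenerate collision frequencies. The idea of reading the order and the coefficient from a rescaled problem in the tail comes from the work of Lebeau and Puel \cite{LP} and Bouin and Mouhot \cite{BM}. Stable limits for additive functionals of a fixed one-dimensional diffusion are proved in \cite{FT,B}, and diffusions run by such heavy-tailed clocks are studied in \cite{Z}. These are the probabilistic counterparts of the two mechanisms above. The tail problem that we meet in the range \eqref{new1} is, after a change of variable, the extension problem of Caffarelli and Silvestre \cite{CS}.

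Like \cite{PST}, we use entropy estimates, the Fourier transform and velocity moments. There are two differences. We keep the noise in the operator that is inverted to compute the flux, instead of treating it as a remainder. We also test the mass balance against cut-off functions in $y$, whose scale depends on the regime, instead of a fixed weight.

Section~\ref{s:1} contains the assumptions and the two main theorems. The estimates common to all regimes are collected in Section~\ref{s:2}, and the limits are identified in Section~\ref{s:3}.

\section{Assumptions and main results}\label{s:1}

\noindent{\bf Assumptions on the coefficients.} The functions $Q_0,D,\Lambda$ are continuous and positive on $\R$, and $\int_\R Q_0\,dy=1$. For some $M_0>1$ and $c^-,A_1>0$,
\begin{equation}\label{coef}
Q_0=c^-|y|^{-\sigma},\quad D=A_1|y|^{n+1},\quad \Lambda=|y|^{-\beta}\quad\text{for }y\le-M_0,\qquad 0<\inf_{y\ge-M_0}\Lambda\le\sup_\R\Lambda<\infty .
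\end{equation}
We need no condition on $\Lambda'$, and no condition on the behaviour of $D$ and $Q_0$ at $+\infty$. We write
\[
a=\sigma-1,\qquad b=n-1,\qquad \delta=\e^s,\qquad \ell=|\log\e|,\qquad \kappa=V_0^2/d .
\]

\noindent{\bf Assumptions on the initial data.} Let $f_\e=q_\e/Q_0$. We only assume that $f^{in}=q^{in}/Q_0$ belongs to $\cH=L^2(\R^d;H)$, where $H=L^2(\V\times\R;Q_0\,dv\,dy)$ has the norm $\|\cdot\|$.

\medskip\noindent{\bf Notion of solution.} We use the bilinear pairings
\[
(\phi,\psi)=\iint\phi\psi\,Q_0\,dv\,dy,\qquad \cD(\phi,\psi)=\iint DQ_0\,\p_y\phi\,\p_y\psi\,dv\,dy,\qquad \cD(\phi)=\cD(\phi,\bar\phi).
\]
Let $W=\{\phi\in H:\cD(\phi)<\infty\}$, and let $W_0\subset W$ consist of the functions independent of $v$. For $\xi\in\R^d$ and $\phi,\psi\in W$ set
\begin{gather*}
\cB(\phi,\psi)=i\e(\xi\cdot v\,\phi,\psi)+\delta\cD(\phi,\psi)+(\Lambda(\phi-\av\phi),\psi),\\
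\cE(\phi)=\re\cB(\phi,\bar\phi)=\delta\cD(\phi)+\|\Lambda^{1/2}(\phi-\av\phi)\|^2 .
\end{gather*}
The operator $T_\e$ defined by $\theta(T_\e\phi,\psi)=\cB(\phi,\psi)$ for all $\psi\in W$ is an accretive bounded perturbation of a self-adjoint operator. The solution of \eqref{kin} is given by $\hat f_\e(t,\xi)=e^{-tT_\e}\hat f^{in}(\xi)$, where the hat is the Fourier transform in $x$. This is the solution with no flux through $y=\pm\infty$. It conserves mass and satisfies the entropy estimates of \cite{PST}, where no boundary condition is stated. We set $\rho_\e=\iint q_\e\,dv\,dy$.

\medskip\noindent{\bf Parameter range.} We allow all $a>0$, $\beta>0$, $b\in\R$ and $s>0$, and distinguish twelve cases. We call (Y3) the case $s=2$ and (Y4) the case $s>2$. For $s<2$, we call (H1) the case $a>\beta$ and (H2) the case $a=\beta$. For $s<2$ and $a<\beta$ the cases are given by the following table:
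\[
s_*=\frac{2(\beta+b)}{2\beta+(b-a)_+}<2,\qquad\qquad
\begin{array}{c|ccc}
 & s<s_* & s=s_* & s>s_*\\ \hline
b<-a & \text{(F2)} & \text{(T)} & \text{(F1)}\\
b=-a & \text{(H4)} & \text{(T)} & \text{(F1)}\\
|b|<a & \text{(H3)} & \text{(T)} & \text{(F1)}\\
b=a & \text{(H3)} & \text{(K)} & \text{(K)}\\
b>a & \text{(H3)} & \text{(Y1)} & \text{(Y2)}
\end{array}
\]
Note that $s_*=1+b/\beta$ when $b\le a$. Thus (F1) is \eqref{new1} and (F2) is \eqref{new2}.

Some of the limits involve the tail problem on $z\in(0,\infty)$, for which we set
\[
dm=c^-z^{-a-1}dz,\qquad \cL=A_1z^{a+1}\p_z\big(z^{b-a+1}\p_z\,\cdot\,\big),\qquad \cA_*(\varphi)=\int_0^\infty\big(A_1z^{b+2}\varphi'^2+z^{-\beta}\varphi^2\big)dm,
\]
\begin{equation}\label{I}
I=\sup\Big\{2\int_0^\infty\varphi\,dm-\cA_*(\varphi)\ :\ 0\le\varphi\in H^1_{loc}(0,\infty),\ \cA_*(\varphi)<\infty\Big\}.
\end{equation}
A function $F(z,v)$ is \emph{admissible} if it is bounded and $\iint z^{b+2}|\p_zF|^2dm\,dv<\infty$. Finally $L=Q_0^{-1}\p_y(DQ_0\p_y\,\cdot)$, and $v_1$ is the component of $v$ along a unit vector.

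\begin{thm}\label{t1}
Assume \eqref{coef} and choose $\theta$ as below. As $\e\to0$, $f_\e(t)\to f(t)$ in $\cH$, uniformly for $t\ge t_0$, for every $t_0>0$. If $f^{in}=f(0)$, the convergence is uniform for $t\ge0$. In the first eight cases $f=\rho(t,x)$, with $\rho(0)=\iint q^{in}dv\,dy$.

\smallskip\noindent\emph{Fractional diffusion.} The density solves \eqref{frac} with
\begin{align*}
&{\rm(F1)}\quad \alpha=\frac{2(a-b)}{\beta-b},\quad \theta=\e^{s+(2-s)\alpha/2},\quad \nu=c^-A_1(\beta-b)\frac{\Gamma(1-\alpha/2)}{\Gamma(\alpha/2)}\Big(\frac{\kappa}{A_1(\beta-b)^2}\Big)^{\alpha/2};\\
&{\rm(F2)}\quad \alpha=1+\frac a{|b|},\quad \theta=\e^{s+(1-s)\alpha},\quad \nu=c^-A_1|b|\frac{\Gamma(1-\alpha)}{\Gamma(\alpha)}\cos\Big(\frac{\pi\alpha}2\Big)\frac{\av{|v_1|^\alpha}}{(A_1b^2)^\alpha}.
\end{align*}

\noindent\emph{Transition.} In case {\rm(T)}, $\theta=\e^{1+a/\beta}$ and $\p_t\hat\rho+\Psi(|\xi|)\hat\rho=0$, where
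\begin{equation}\label{Psi}
\Psi(k)=-\lim_{z\to0}c^-A_1z^{b-a+1}\p_z\av\Phi
\end{equation}
and $\Phi$ is the unique admissible solution of $\cL\Phi=ikv_1\Phi+z^{-\beta}(\Phi-\av\Phi)$, $\Phi(0,v)=1$. The symbol $\Psi$ is positive for $k>0$ and is not a constant multiple of a power of $k$.

\smallskip\noindent\emph{Normal diffusion.} The density solves $\p_t\rho=\nu\Delta\rho$ with $0<\nu<\infty$ and
\begin{align*}
&{\rm(H1)}\quad\theta=\e^2,&&\nu=\kappa\textstyle\int_\R Q_0/\Lambda\,dy;\\
&{\rm(H2)}\quad\theta=\e^2\ell,&&\nu=\kappa c^-\gamma,\quad\gamma=\tfrac{s}{\beta+b}\ \text{ if }s\le1+\tfrac b\beta,\quad\gamma=\tfrac{2-s}{\beta-b}\ \text{ otherwise};\\
&{\rm(H3)}\quad\theta=\e^{2-s(\beta-a)/(\beta+b)},&&\nu=\kappa I;\\
&{\rm(H4)}\quad\theta=\e^{2-s}\ell,&&\nu=\tfrac{\kappa c^-}{a^2A_1}\big(\tfrac{1-s}{a}-\tfrac{s}{\beta-a}\big).
\end{align*}

\noindent\emph{Absorption.} In case {\rm(K)}, $\theta=\e^s/\ell$ and $\p_t\rho+\nu\rho=0$ with $\nu=c^-A_1(\beta-a)/(2-s)$.

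\smallskip\noindent\emph{Limits that keep the internal variable.} In the last four cases $f=f(t,x,y)$, $f(0)=\av{f^{in}}$, and
\begin{align*}
&{\rm(Y1)}\quad\theta=\e^s,&&\p_tf=Lf,\qquad DQ_0\p_yf+\kappa I\Delta_xf=0\ \text{ at }y=-\infty;\\
&{\rm(Y2)}\quad\theta=\e^s,&&\p_tf=Lf,\qquad f=0\ \text{ at }y=-\infty;\\
&{\rm(Y3)}\quad\theta=\e^2,&&\p_tf=Lf+\kappa\Lambda^{-1}\Delta_xf;\\
&{\rm(Y4)}\quad\theta=\e^2,&&\p_tf=\kappa\Lambda^{-1}\Delta_xf.
\end{align*}
\end{thm}

The last four equations mean that $\p_t\hat f+T\hat f=0$, where $k=|\xi|$ and $T$ is the self-adjoint operator on $L^2(Q_0\,dy)$ given by the following closed form:
\begin{equation}\label{forms}
\begin{aligned}
&\text{(Y1)}\ \ \cD(\phi)+\kappa Ik^2|\phi(-\infty)|^2\ \text{ on }W_0,&&\text{(Y2)}\ \ \cD(\phi)\ \text{ on }\{\phi\in W_0:\phi(-\infty)=0\},\\
&\text{(Y3)}\ \ \cD(\phi)+\kappa k^2\|\Lambda^{-1/2}\phi\|^2,&&\text{(Y4)}\ \ \kappa k^2\|\Lambda^{-1/2}\phi\|^2 .
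\end{aligned}
\end{equation}
The last two forms are taken on the functions for which they are finite. In cases (K) and (Y2) the limit loses mass, because the missing cells have left every bounded region of $\R^d$.

We say that \eqref{kin} \emph{has a fractional diffusion limit} if there are a time scale $\theta(\e)>0$ and constants $\nu>0$, $\alpha\in(0,2)$ with the following property. For every $q^{in}=\rho^0(x)Q_0(y)$ with $0\le\rho^0\in L^1\cap L^\infty$, the density $\rho_\e$ converges in the sense of distributions to the solution of \eqref{frac} with datum $\rho^0$.

\begin{thm}\label{t2}
Assume \eqref{coef}.

{\rm(i)} Equation \eqref{kin} has a fractional diffusion limit if and only if {\rm(F1)} or {\rm(F2)} holds, and the order is then the one in Main Theorem~\ref{t1}. In particular there is no such limit when $n\ge\sigma$.

{\rm(ii)} Assume \eqref{old} and $\theta=\e^{1+\mu}$. Then $f_\e(t)\to0$ in $\cH$ for every $t>0$. Moreover, let $f_\e=q_\e/Q_0$ be any family of distributional solutions of the equation, with any behaviour at $y=\pm\infty$, such that
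\begin{equation}\label{ent}
\sup_{t>0}\|f_\e(t)\|_{\cH}^2\le B,\qquad\int_0^\infty\!\!\int_{\R^d}\cE(f_\e)\,dx\,dt\le B\theta .
\end{equation}
Then every weak limit of $f_\e$ is zero.
\end{thm}

The bounds \eqref{ent} are among the a priori estimates (2.1)--(2.2) of \cite{PST}. The disagreement with that paper therefore does not come from our choice of boundary condition. Its origin is located in Section~\ref{s:weight}.

\section{Estimates and a priori bounds}\label{s:2}

We fix $\xi\ne0$ and set $k=|\xi|$ and $v_1=v\cdot\xi/k$, so that $\av{v_1^2}=\kappa$. We write $|\cdot|_\V$ for the norm of $L^2(\V)$ and $r=-y$ in the tail, where $DQ_0=c^-A_1r^{b-a+1}$. The parameter $\e$ is small, and constants $C$ do not depend on it. We fix a smooth nonincreasing function $\zeta_0$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

In the first eight cases $\theta/\delta\to0$. For (F2) and (H4) this holds because $s<1$, and for (H3) because $s<s_*\le2(\beta+b)/(2\beta+b-a)$. In the last four cases $\theta\le\e$, since $s_*>1$ when $b>a$.

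\subsection{Entropy estimates}
We work with the stationary problem $u=(1+T_\e)^{-1}h$, that is,
\begin{equation}\label{res}
\theta(u,\psi)+\cB(u,\psi)=\theta(h,\psi)\qquad\text{for all }\psi\in W .
\end{equation}

\begin{lem}\label{l:ent}
For any $\theta>0$, if $|h|\le1$ then $|u|\le1$ and
\begin{equation}\label{energy}
\|u\|^2+\theta^{-1}\cE(u)=\re(h,\bar u)\le1 .
\end{equation}
\end{lem}

\begin{proof}
The map $P(w)=(|w|-1)_+w/|w|$ is Lipschitz and monotone on $\mathbb C=\R^2$. Take $\psi=\overline{P(u)}$ in \eqref{res} and keep the real part. The transport term drops out. The noise and tumbling terms are nonnegative by monotonicity. Hence $((|u|-1)_+,|u|-|h|)\le0$, which gives $|u|\le1$. The choice $\psi=\bar u$ gives \eqref{energy}.
\end{proof}

Since $\theta$ is arbitrary here, the formula $e^{-tT_\e}=\lim_j(1+tT_\e/j)^{-j}$ also shows that $|e^{-tT_\e}h|\le1$.

\subsection{A priori bounds}
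Let $S(y)=\int_0^y(DQ_0)^{-1}dy'$. For $r\ge M_0$, the quantity $|S(-r)|$ is bounded by $Cr^{a-b}$ if $b<a$, by $C\log r$ if $b=a$, and by $C$ if $b>a$.

\begin{lem}\label{l:osc}
For $\phi\in W$ we have
\begin{equation}\label{osc}
|\phi(y)-\phi(y')|_\V^2\le\cD(\phi)\,|S(y)-S(y')|,\qquad\Big|\phi(y)-\int_0^1\av\phi\,dy'\Big|_\V^2\le C\,\frac{\cE(\phi)}{\delta}\,(1+|S(y)|).
\end{equation}
Let $|\phi_\e|\le1$. If $\cE(\phi_\e)\to0$, then $\phi_\e-\av{\phi_\e}\to0$ in $H$. If $\cE(\phi_\e)/\delta\to0$, then $\phi_\e-\int_0^1\av{\phi_\e}dy\to0$ in $H$.
\end{lem}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. For the second, average the first over $y'\in[0,1]$ and use $\int_0^1|\phi-\av\phi|_\V^2dy'\le C\cE(\phi)$ and $\delta\le1$. The two convergences hold in $L^2$ on bounded sets of $y$. They extend to $H$ because $|\phi_\e|\le1$ and $Q_0$ is integrable.
\end{proof}

\subsection{The moment equations}
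For $\phi,\psi\in W_0$ let
\[
\cA(\phi,\psi)=\delta\cD(\phi,\psi)+((\theta+\Lambda)\phi,\psi),\qquad\cA(\phi)=\cA(\phi,\bar\phi).
\]
Define $G=(\theta+\Lambda-\delta L)^{-1}$ by $\cA(Gw,\psi)=(w,\psi)$ for all $\psi\in W_0$. For real $w\in L^2(Q_0\,dy)$ put
\begin{equation}\label{N}
N(w)=(w,Gw)=\cA(Gw)=\sup_\phi\frac{(w,\phi)^2}{\cA(\phi)}=\sup_\phi\big\{2(w,\phi)-\cA(\phi)\big\},
\end{equation}
where $\phi$ runs over the real elements of $W_0$. The function $N^{1/2}$ is the norm associated with the scalar product $(w,G\tilde w)$.

From now on, in \eqref{res}, $h$ is a real function of $y$ with $|h|\le1$. By uniqueness $u(-v,y)=\bar u(v,y)$, so $g$ and $p$ below are real. We set
\[
g=\av u,\qquad p=\av{v_1^2u},\qquad\lambda=\e^2/\theta,\qquad E=\|u-g\|^2+\theta^{-1}\cE(u)\le1 .
\]

\begin{lem}\label{l:mom}
We have $\av{v_1u}=-i\e k\,Gp$ and $\lambda k^2N(p)\le\kappa E$. For real $\zeta\in W_0$,
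\begin{equation}\label{mass}
(g,\zeta)+\frac\delta\theta\cD(g,\zeta)+\lambda k^2(p,G\zeta)=(h,\zeta),
\end{equation}
\begin{equation}\label{cs}
\Big|\frac\delta\theta\cD(g,\zeta)\Big|^2\le E\,\frac\delta\theta\cD(\zeta),\qquad|\lambda k^2(p,G\zeta)|^2\le\kappa E\,\lambda k^2N(\zeta).
\end{equation}
\end{lem}

\begin{proof}
Let $j=\av{v_1u}=\av{v_1(u-g)}$. The test function $v_1\phi(y)$ in \eqref{res} gives $\cA(j,\phi)=-i\e k(p,\phi)$, that is, $j=-i\e kGp$. The Cauchy--Schwarz inequality in $v$ gives $\e^2k^2N(p)=\cA(j)\le\kappa\theta E$. The test function $\zeta$ gives \eqref{mass}, and \eqref{cs} follows again from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Useful calculations}
When $\beta+b>0$, noise and tumbling have the same rate at the scale
\[
R_\delta=\delta^{-1/(\beta+b)}\to\infty .
\]

\begin{lem}\label{l:N}
{\rm(i)} We have $N(w)\le\|\Lambda^{-1/2}w\|^2$.

{\rm(ii)} Let $\beta+b>0$, let $w$ be bounded and vanish for $y>-R_\delta$, and set $Z(r)=\int_{-\infty}^{-r}|w|Q_0\,dy$. Then
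\[
N(w)^{1/2}\le CR_\delta^{(a+\beta)/2}Z(R_\delta)+\Big(\frac1{c^-A_1\delta}\int_{R_\delta}^\infty Z(r)^2r^{a-b-1}dr\Big)^{1/2}.
\]

{\rm(iii)} Let $\beta+b>0$ and $a<\beta$. If $|w|\le1$ and $w$ vanishes for $y<-R$, where $R\ge R_\delta$, then
\[
N(w)^{1/2}\le CR_\delta^{(\beta-a)/2}+\Big(\frac{c^-}{a^2A_1\delta}\int_{R_\delta}^Rr^{-a-b-1}dr\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Part (i) follows from \eqref{N} and $\cA(\phi)\ge\|\Lambda^{1/2}\phi\|^2$. For (ii), Fubini's theorem gives
\[
|(w,\phi)|\le Z(R_\delta)|\phi(-R_\delta)|+\int_{R_\delta}^\infty Z(r)|\phi'(-r)|\,dr .
\]
We estimate the integral by the Cauchy--Schwarz inequality with the weight $\delta DQ_0$. The Sobolev inequality on $[-2R_\delta,-R_\delta]$ gives $|\phi(-R_\delta)|^2\le C(R_\delta^{a+\beta}+\delta^{-1}R_\delta^{a-b})\cA(\phi)=2CR_\delta^{a+\beta}\cA(\phi)$. This proves (ii). For (iii), split $w$ at $y=-R_\delta$ and apply (i) and (ii), with $Z(r)\le c^-r^{-a}/a$ and $Z(r)=0$ for $r\ge R$.
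\end{proof}

\begin{lem}\label{l:I}
Let $a<\beta$, $b>-a$ and $\theta R_\delta^\beta\to0$. Then $0<I<\infty$. Let $w_\e,\tilde w_\e$ be uniformly bounded real functions such that $w_\e(-R_\delta z)\to w_*$ and $\tilde w_\e(-R_\delta z)\to\tilde w_*$ for every $z>0$, where $w_*,\tilde w_*$ are constants. Then
\[
R_\delta^{a-\beta}(w_\e,G\tilde w_\e)\to I\,w_*\tilde w_* .
\]
\end{lem}

\begin{proof}
Write $R=R_\delta$. For bounded $w$ let $U(z)=|w(-Rz)|$ and $Z_*(z)=\int_z^\infty U\,dm\le Cz^{-a}\sup|w|$. Splitting $w$ at $y=-R$ and using Lemma~\ref{l:N}, we get
\begin{equation}\label{tail}
R^{a-\beta}N(w)\le C\Big(R^{a-\beta}\sup|w|^2+\int_0^1U^2z^{\beta-a-1}dz+Z_*(1)^2+\int_1^\infty Z_*^2z^{a-b-1}dz\Big).
\end{equation}
Since $a<\beta$ and $a+b>0$, it follows that $R^{a-\beta}N(1)\le C$. By dominated convergence, $R^{a-\beta}N(w_\e-w_*)\to0$, and likewise for $\tilde w_\e$. It remains to prove that $R^{a-\beta}N(1)\to I$.

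In \eqref{I} we may restrict to bounded $\varphi$ vanishing near $0$. Indeed, replacing $\varphi$ by $\min(\varphi,K)$ decreases $\cA_*$, and the derivative of the cut-off $1-\zeta_0(z/\eta)$ costs at most $C\int_\eta^{2\eta}z^b\varphi^2dm\le C\eta^{\beta+b}\cA_*(\varphi)$. For such $\varphi$, the choice $\phi=R^\beta\varphi(-y/R)$ in \eqref{N} gives
\[
R^{a-\beta}N(1)\ge2\int\varphi\,dm-\cA_*(\varphi)-\theta R^\beta\int\varphi^2dm .
\]
Hence $I\le\liminf R^{a-\beta}N(1)<\infty$. A small multiple of a bump function shows that $I>0$.

For the upper bound, let $w$ be the indicator function of $\{1/K\le-y/R\le K\}$ and $\varphi_\e(z)=R^{-\beta}(Gw)(-Rz)$. The part of $\cA_*(\varphi_\e)$ coming from $z>M_0/R$ is at most $R^{a-\beta}\cA(Gw)\le C$. So any subsequence of $\varphi_\e$ has a further subsequence converging weakly in $H^1_{loc}(0,\infty)$ to some $\varphi$. Along it, the identity $N(w)=2(w,Gw)-\cA(Gw)$ and lower semicontinuity give
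\[
\limsup R^{a-\beta}N(w)\le2\int|\varphi|\,dm-\cA_*(|\varphi|)\le I .
\]
By \eqref{tail}, $\limsup_\e R^{a-\beta}N(1-w)\to0$ as $K\to\infty$. The triangle inequality for $N^{1/2}$ concludes the proof.
\end{proof}

\section{Asymptotics}\label{s:3}

\subsection{The proof of Main Theorem~\ref{t1}}
In the first eight cases, let $H_0\subset H$ be the space of constants, and let $T$ be multiplication by the announced symbol $\Psi(k)$, which is $\nu k^\alpha$, \eqref{Psi}, $\nu k^2$ or $\nu$. In the last four cases, let $H_0=L^2(Q_0\,dy)$ and let $T$ be given by \eqref{forms}. In every case $T$ is self-adjoint and nonnegative with trivial kernel, so $e^{-tT}h\to0$ as $t\to\infty$.

\begin{lem}\label{l:red}
The convergence stated in Main Theorem~\ref{t1} holds if, for every $\xi\ne0$ and every real $h\in H_0$ with $|h|\le1$,
\begin{equation}\label{goal}
u=(1+T_\e)^{-1}h\to(1+T)^{-1}h\quad\text{in }H .
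\end{equation}
\end{lem}

\begin{proof}
The first step is the Trotter--Kato argument \cite{K}. By linearity and density, \eqref{goal} holds on all of $H_0$. For $h$ in the domain of $T^2$, let $w=e^{-tT}h$ and $w_\e=(1+T_\e)^{-1}(1+T)w$. Then $w_\e\to w$ locally uniformly in time, and
\[
\p_tw_\e+T_\e w_\e=\big[(1+T_\e)^{-1}-(1+T)^{-1}\big](1+T)(\p_tw-w)\to0\quad\text{in }L^1_{loc}([0,\infty);H).
\]
By Duhamel's formula and density, $e^{-tT_\e}h\to e^{-tT}h$ locally uniformly in time for all $h\in H_0$. The convergence is uniform on $[0,\infty)$, because $\|e^{-tT_\e}h\|$ is nonincreasing and $e^{-tT}h\to0$.

Next let $h$ be orthogonal to $H_0$, and set $w(t)=e^{-tT_\e}h$. We claim that $w(t)\to0$ uniformly for $t\ge t_0$. By density we may assume $|h|\le1$. Then $|w|\le1$ and $\int_0^\infty\cE(w)dt\le\theta$. It suffices to find $t_\e\le t_0$ with $w(t_\e)\to0$.

In the first eight cases, choose $t_\e\le t_0$ with $\cE(w(t_\e))\le\theta/t_0$. Lemma~\ref{l:osc} gives $w(t_\e)-(w(t_\e),1)\to0$ in $H$. Since $\cB$ is symmetric, $(w(t_\e),1)=(h,e^{-t_\e T_\e}1)$, and this tends to $0$ by the first step.

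In the last four cases, choose $t_\e\le\theta\e^{-1/2}\le\e^{1/2}$ with $\cE(w(t_\e))\le\e^{1/2}$. Then $w(t_\e)-\av{w(t_\e)}\to0$. The average solves $\theta\p_t\av w-\delta L\av w=-i\e k\av{v_1w}$ with zero initial datum, so $\|\av{w(t_\e)}\|\le kV_0\e^{1/2}$. This proves the claim.

We conclude by Plancherel's theorem and dominated convergence in $\xi$.
\end{proof}

We now prove \eqref{goal} case by case. We extract subsequences freely, since all limits are identified uniquely. By Lemma~\ref{l:osc}, $u-g\to0$ and $p-\kappa g\to0$ in $H$ in all cases.

In the first eight cases we take $h=1$. Then $\varrho_\e=\int_0^1g\,dy$ converges to some $\varrho\in[-1,1]$, and $u\to\varrho$ in $H$. We have to show that $\varrho=1/(1+\Psi(k))$. We will use the bound, from \eqref{energy} and \eqref{osc},
\begin{equation}\label{osc2}
|u(y)-\varrho_\e|_\V^2\le C\,\frac\theta\delta\,(1+|S(y)|).
\end{equation}
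We will also use that, by \eqref{mass}, if $\zeta=\zeta_\e\in W_0$ takes values in $[0,1]$ and tends to $1$ pointwise, then
\begin{equation}\label{bal}
1-\varrho=\lim_{\e\to0}\Big[\frac\delta\theta\cD(g,\zeta)+\lambda k^2(p,G\zeta)\Big].
\end{equation}

\subsection{Identifying the nonlocal flux: cases (F1), (F2) and (T)}
Here $b<a<\beta$. Set
\[
R=\e^{-(2-s)/(\beta-b)}\ \text{ in (F1) and (T)},\qquad R=\e^{-(1-s)/|b|}\ \text{ in (F2)}.
\]
Then $R\to\infty$ and $\theta=\delta R^{b-a}$. The numbers $\eta_1=\e/(\delta R^b)$ and $\eta_2=1/(\delta R^{\beta+b})$ satisfy
\[
\eta_2=\eta_1^2\to\infty\ \text{ in (F1)},\qquad\eta_1=\eta_2=1\ \text{ in (T)},\qquad\eta_1=1,\ \eta_2\to0\ \text{ in (F2)}.
\]

\noindent{\bf The tail problem.} Let $F_\e(z,v)=u(v,-Rz)$. For $\psi$ with compact support in $z\in(0,\infty)$, equation \eqref{res} reads
\begin{equation}\label{blow}
\iint\Big[R^{-a}(F_\e-1)\psi+i\eta_1kv_1F_\e\psi+A_1z^{b+2}\p_zF_\e\,\p_z\psi+\eta_2z^{-\beta}(F_\e-\av{F_\e})\psi\Big]dm\,dv=0 .
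\end{equation}
On $z>M_0/R$ we have $|F_\e|\le1$ and, by \eqref{energy} and \eqref{osc2},
\begin{gather}
\iint\big(A_1z^{b+2}|\p_zF_\e|^2+\eta_2z^{-\beta}|F_\e-\av{F_\e}|^2\big)dm\,dv\le E,\label{bE}\\
|F_\e(z)-\varrho_\e|_\V^2\le C(R^{b-a}+z^{a-b}).\notag
\end{gather}
So $F_\e$ converges weakly in $H^1_{loc}((0,\infty);L^2(\V))$ to an admissible function $F$ with $F(0,v)=\varrho$. We claim that
\begin{equation}\label{cell}
\cL F=\begin{cases}\kappa k^2z^\beta F&\text{in (F1)},\\ ikv_1F+z^{-\beta}(F-\av F)&\text{in (T)},\\ ikv_1F&\text{in (F2)}.\end{cases}
\end{equation}
In (T) and (F2) we pass to the limit directly in \eqref{blow}. In (F1), the limit $F$ is independent of $v$ by \eqref{bE}, and we take $\psi=\varphi(z)(1-i\eta_1^{-1}kv_1z^\beta)$. The two terms of order $\eta_1$ cancel because $\eta_2=\eta_1^2$, and the remaining terms give \eqref{cell}.

An admissible solution of \eqref{cell} with $F(0,\cdot)=0$ vanishes. To see this, let $\chi=(1-\zeta_0(z/\eta))\zeta_0(z/K)$, test against $\chi^2\bar F$ and take the real part. The terms of order zero have the good sign, so
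\[
\iint z^{b+2}\chi^2|\p_zF|^2dm\,dv\le4\iint z^{b+2}\chi'^2|F|^2dm\,dv\le C\eta^{b-a}\sup_{z\le2\eta}|F(z)|_\V^2+CK^{b-a}.
\]
By the Cauchy--Schwarz inequality, the first term on the right is at most $C\int_0^{2\eta}z^{b+2}|\p_zF|_\V^2dm$. Letting $\eta\to0$ and $K\to\infty$ gives $\p_zF=0$, hence $F=0$.

\medskip\noindent{\bf The flux.} Take $\zeta=\zeta_0(-y/(Rz_0))$ in \eqref{bal}, with $z_0>0$ fixed. In (F1) and (T) we have $\lambda=R^{a-\beta}$, and Lemma~\ref{l:N}(i) gives $\limsup\lambda N(\zeta)\le Cz_0^{\beta-a}$. In (F2) we have $\lambda=\delta R^{a+b}$, $\beta+b>0$ and $R/R_\delta\to\infty$, and Lemma~\ref{l:N}(iii) gives $\limsup\lambda N(\zeta)\le Cz_0^{|b|-a}$. Both exponents are positive. Using \eqref{cs}, we let $\e\to0$ and then $z_0\to0$, and obtain
\begin{equation}\label{flux}
1-\varrho=\lim_{z_0\to0}\int_0^\infty c^-A_1z^{b-a+1}\,\p_z\av F\;\p_z\big[\zeta_0(z/z_0)\big]\,dz .
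\end{equation}
If $\varrho=0$, then $F=0$, which contradicts \eqref{flux}. So $\Phi=F/\varrho$ is the unique admissible solution of \eqref{cell} with $\Phi(0,\cdot)=1$. Once we know that the limit \eqref{Psi} exists, \eqref{flux} reads $1-\varrho=\varrho\,\Psi(k)$, as required.

\medskip\noindent{\bf The symbol in cases (F1) and (F2).} For $\tau\in(0,2)\setminus\{1\}$, let $\cK(w)=2w^{\tau/2}K_\tau(2\sqrt w)/\Gamma(\tau)$, where $K_\tau$ is the modified Bessel function of the second kind. We use the following standard facts \cite{W}. The function $\cK$ solves $w\cK''+(1-\tau)\cK'=\cK$. Both $\cK$ and $w\cK'$ are bounded on $\re w\ge0$. Near $0$,
\[
\cK(w)=1+\frac{w}{1-\tau}-\frac{\Gamma(1-\tau)}{\Gamma(1+\tau)}\,w^\tau+O(|w|^2+|w|^{1+\tau}),
\]
and this expansion can be differentiated. Put $(\Omega,\omega)=(\kappa k^2,\beta-b)$ in (F1) and $(\Omega,\omega)=(ikv_1,|b|)$ in (F2). Let $\tau=(a-b)/\omega$, which equals $\alpha/2\in(0,1)$ in (F1) and $\alpha\in(1,2)$ in (F2).

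Since $\cL=A_1z^b\big((z\p_z)^2-(a-b)z\p_z\big)$, the function $\cK\big(\Omega z^\omega/(A_1\omega^2)\big)$ solves \eqref{cell}. It is admissible at infinity because $b<a$. It is admissible at $0$ because its derivative is $O(z^{a-b-1})$ in (F1), and is $O(z^{|b|-1})$ with $|b|>a$ in (F2). Hence it equals $\Phi$. The linear term of $\cK$ does not contribute to \eqref{Psi}: it is of higher order in (F1) and odd in $v$ in (F2). Therefore
\[
\Psi(k)=c^-A_1\,\omega\,\frac{\Gamma(1-\tau)}{\Gamma(\tau)}\,\frac{\av{\Omega^\tau}}{(A_1\omega^2)^\tau}=\nu k^\alpha .
\]
In (F2) we used $\av{(iv_1)^\alpha}=\cos(\pi\alpha/2)\av{|v_1|^\alpha}$. There $\nu>0$, since $\Gamma(1-\alpha)$ and $\cos(\pi\alpha/2)$ are both negative.

\medskip\noindent{\bf The symbol in case (T).} Averaging \eqref{cell} gives $A_1\p_z(z^{b-a+1}\p_z\av\Phi)=ikz^{-a-1}\av{v_1\Phi}$. The right side is integrable near $0$, by \eqref{bE} and $\int_0^1z^\beta dm<\infty$. So the limit \eqref{Psi} exists. By \eqref{energy}, $E\to\varrho-\varrho^2$. This number is positive, since otherwise $F$ would be a nonzero constant by \eqref{bE}, and constants do not solve \eqref{cell}. Thus $0<\varrho<1$ and $\Psi(k)>0$.

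Now insert \eqref{cs} in \eqref{bal}, with the same $\zeta$ and any $z_0>0$. Since $(1-\varrho)^2/(\varrho-\varrho^2)=\Psi(k)$, we obtain
\[
\Psi(k)\le C\big(z_0^{b-a}+k^2M(z_0)\big),\qquad M(z_0)=\limsup_{\e\to0}\lambda N(\zeta)\le Cz_0^{\beta-a},
\]
with $C$ independent of $k$ and $z_0$. Here $R=R_\delta$ and $\beta+b>0$, so Lemma~\ref{l:N}(iii) also gives $M(z_0)\le C(1+\int_1^{2z_0}z^{-a-b-1}dz)=o(z_0^{\beta-a})$ as $z_0\to\infty$. Let $\alpha_1=2(a-b)/(\beta-b)$ and $z_0=Kk^{-2/(\beta-b)}$. Taking $K=1$ gives $\Psi(k)\le Ck^{\alpha_1}$ for all $k>0$. Taking $K$ large gives $\Psi(k)=o(k^{\alpha_1})$ as $k\to0$. No function $\nu'k^{\alpha'}$ with $\nu'>0$ has both properties, even for almost every $k$.

\subsection{The parabolic time scale: cases (H1), (Y3) and (Y4)}
Here $\theta=\e^2$ and $\lambda=1$. The function $J=Gp$ satisfies $\cA(J)=N(p)\le\kappa/k^2$. Let $g_*$ be the weak limit of $g$ in $H$. For $\phi\in C_c^\infty(\R)$, the identity $\cA(J,\phi)=(p,\phi)$ gives
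\[
(\Lambda J,\phi)=(p,\phi)+O(\theta^{1/2}+\delta^{1/2})\to\kappa(g_*,\phi).
\]
Since $\Lambda^{1/2}J$ is bounded in $H$, we deduce that $\Lambda^{-1/2}g_*\in H$ and that $\Lambda^{1/2}J\rightharpoonup\kappa\Lambda^{-1/2}g_*$. For real $\zeta\in W_0$ with $\Lambda^{-1/2}\zeta\in H$, equation \eqref{mass} then gives
\[
(g_*,\zeta)+\lim\frac\delta\theta\cD(g,\zeta)+\kappa k^2(\Lambda^{-1}g_*,\zeta)=(h,\zeta).
\]

In (H1) we have $g_*=\varrho$ and $\int Q_0/\Lambda<\infty$. The choice $\zeta=1$ gives the result.

In (Y3) we have $\delta=\theta$, so $g$ is bounded in $W_0$. It converges weakly in $W_0$ and locally uniformly, hence strongly in $H$. The identity above says that $g_*=(1+T)^{-1}h$.

In (Y4) the middle term vanishes by \eqref{cs}, so $g_*=h/(1+\kappa k^2/\Lambda)$. Moreover $\cE(u)\ge\kappa^{-1}\|\Lambda^{1/2}\av{v_1u}\|^2=\kappa^{-1}\theta k^2\|\Lambda^{1/2}J\|^2$. By \eqref{energy} and lower semicontinuity,
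\[
\limsup\|u\|^2\le(h,g_*)-\kappa k^2\|\Lambda^{-1/2}g_*\|^2=\|g_*\|^2 ,
\]
so the convergence is strong.

\subsection{Diffusion at the scale $R_\delta$: cases (H3), (Y1) and (Y2)}
In (H3) we have $\lambda=R_\delta^{a-\beta}$. Since $s<s_*\le1+b/\beta$, the quantity $\e R_\delta^\beta$ is a positive power of $\e$. We compute
\[
\theta R_\delta^\beta=(\e R_\delta^\beta)^2R_\delta^{-a}\to0,\qquad\theta/\delta=(\e R_\delta^\beta)^2R_\delta^{b-a}.
\]
Hence $(\theta/\delta)|S(-R_\delta z)|\to0$ for every $z>0$. This follows from the last formula if $b\le a$, and from the boundedness of $S$ on $y\le0$ if $b>a$. By \eqref{osc2}, $p(-R_\delta z)\to\kappa\varrho$. Lemma~\ref{l:I} and \eqref{bal} with $\zeta=1$ give $1-\varrho=\kappa Ik^2\varrho$.

In (Y1) and (Y2) we have $\theta=\delta$ and $b>a$, so $\theta R_\delta^\beta=R_\delta^{-b}\to0$ and $S(-\infty)$ is finite. By \eqref{osc}, the value at $-\infty$ is a continuous linear functional on $W_0$. Since $\cD(u)\le1$, the functions $u$ are equicontinuous from $[-\infty,y_1]$ to $L^2(\V)$ for every $y_1\in\R$. As $u-g\to0$ in $H$, there is $g_*\in W_0$ such that $g\rightharpoonup g_*$ in $W_0$ and $u\to g_*$ uniformly on each $[-\infty,y_1]$. In particular $u\to g_*$ in $H$, and $p(-R_\delta z)\to\kappa g_*(-\infty)$.

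In (Y1) we have $\lambda=R_\delta^{a-\beta}$. For bounded real $\zeta\in W_0$, Lemma~\ref{l:I} and \eqref{mass} give
\[
(g_*,\zeta)+\cD(g_*,\zeta)+\kappa Ik^2g_*(-\infty)\zeta(-\infty)=(h,\zeta).
\]
Bounded functions are dense in $W_0$, so $g_*=(1+T)^{-1}h$.

In (Y2) we have $\lambda R_\delta^{\beta-a}\to\infty$. Since $\lambda N(p)\le C$ and $R_\delta^{a-\beta}N(p)\to I\kappa^2g_*(-\infty)^2$, we get $g_*(-\infty)=0$. If $\zeta\in W_0$ vanishes near $-\infty$, then $\lambda N(\zeta)\le\e^{2-s}\|\Lambda^{-1/2}\zeta\|^2\to0$. By \eqref{mass} and \eqref{cs}, $(g_*,\zeta)+\cD(g_*,\zeta)=(h,\zeta)$. Such functions are dense in the form domain, as one sees by considering $\operatorname{sgn}(\zeta)(|\zeta|-\eta)_+$ with $\eta\to0$. Again $g_*=(1+T)^{-1}h$.

\subsection{The logarithmic cases (H2), (H4) and (K)}
For the first two cases we approximate $G\zeta$ by an explicit function.

\begin{lem}\label{l:log}
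Let $\zeta$ be as in \eqref{bal}. Let $0\le\phi\in W_0$ be supported in an interval $[-2R',0]$ on which $\zeta=1$. Assume that
\[
\frac\delta\theta\cD(\zeta)\to0,\quad\frac\theta\delta|S(-2R')|\to0,\quad\lambda(\phi,1)\to I_0,\quad\limsup\lambda\cA(\phi)\le I_0,\quad\limsup\lambda N(\zeta)\le I_0 .
\]
Then $1-\varrho=\kappa I_0k^2\varrho$.
\end{lem}

\begin{proof}
We have $\lambda\cA(G\zeta-\phi)=\lambda[N(\zeta)-2(\phi,1)+\cA(\phi)]\to0$. Since $\lambda N(p)\le C$, it follows from \eqref{N} that $\lambda(p,G\zeta)=\lambda(p,\phi)+o(1)$. By \eqref{osc2}, $p\to\kappa\varrho$ uniformly on the support of $\phi$, so $\lambda(p,\phi)\to\kappa\varrho I_0$. We conclude with \eqref{bal} and \eqref{cs}.
\end{proof}

Given a negative power $R$ of $\e$, we set $R'=Re^{-\sqrt\ell}$ and $\chi_{R_1}=(1-\zeta_0(r/R_1))\,\zeta_0(r/R')$. Then $\log R'=\log R+o(\ell)$, and every positive power of $R'/R$ is $o(1/\ell)$.

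\medskip\noindent{\bf Case (H2).} Here $a=\beta$ and $\lambda=1/\ell$. Take $R=\e^{-\gamma}$, $I_0=c^-\gamma$ and $\phi=r^\beta\chi_{M_0}$. Both formulas for $\gamma$ imply
\[
\gamma\beta\le1,\qquad\gamma(\beta+b)\le s,\qquad\gamma(\beta-b)\le2-s .
\]
The quantities $(\phi,1)$ and $\|\Lambda^{1/2}\phi\|^2$ both equal $c^-\log R'+O(1)$. The other terms of $\cA(\phi)$ are bounded:
\[
\delta\cD(\phi)\le C\delta\int_{M_0}^Rr^{\beta+b-1}dr\le C,\qquad\theta\|\phi\|^2\le C\theta R^\beta\le C .
\]
The quantity $(\theta/\delta)|S(-2R')|$ is at most $C\ell(R'/R)^{\beta-b}$ if $b<\beta$, and at most $C\e^{2-s}\ell^2$ otherwise.

If $s\le1+b/\beta$, then $R=R_\delta$ and we take $\zeta=1$. Splitting at $y=-R$, Lemma~\ref{l:N}(i)--(ii) gives $N(1)^{1/2}\le(c^-\log R+C)^{1/2}+C$. If $s>1+b/\beta$, we take $\zeta=\zeta_0(r/R)$. Then $\delta\cD(\zeta)=C\delta R^{b-\beta}=C\e^2=o(\theta)$, and $N(\zeta)\le c^-\log R+C$. In both cases Lemma~\ref{l:log} applies.

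\medskip\noindent{\bf Case (H4).} Here $b=-a$, $s<1-a/\beta$ and $\lambda=\delta/\ell$. Take
\[
R=(\delta/\e)^{1/a},\qquad\zeta=\zeta_0(r/R),\qquad\phi=\frac{r^a\chi_{R_\delta}}{a^2A_1\delta},\qquad I_0=\frac{c^-}{a^2A_1}\,\frac{\log(R/R_\delta)}{\ell}=\frac\nu\kappa>0 .
\]
Since $\theta/\delta=\ell R^{-2a}$, we have $(\delta/\theta)\cD(\zeta)=C/\ell$ and $(\theta/\delta)|S(-2R')|\le C\ell(R'/R)^{2a}$. The quantities $(\phi,1)$ and $\delta\cD(\phi)$ both equal $c^-(a^2A_1\delta)^{-1}(\log(R'/R_\delta)+O(1))$. Using $R_\delta^{\beta-a}=1/\delta$, we find
\[
\|\Lambda^{1/2}\phi\|^2\le C\delta^{-2}R_\delta^{a-\beta}=C/\delta,\qquad\theta\|\phi\|^2\le C\theta\delta^{-2}R^a=C\e^{1-s}\ell/\delta .
\]
Finally, Lemma~\ref{l:N}(iii) gives $\limsup\lambda N(\zeta)\le I_0$. So Lemma~\ref{l:log} applies.

\medskip\noindent{\bf Case (K).} Here $b=a$ and $\theta/\delta=1/\ell$. Let $R=\e^{-(2-s)/(\beta-a)}$. Then $\e^2R^{\beta-a}=\delta$, and $\delta R^{\beta+a}\le1$ because $s\ge1+a/\beta$.

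We first show that $g(-R)\to0$. Let $\phi=\phi_0(r/R)$, where $0\le\phi_0\in C_c^\infty(1,2)$ and $\int\phi_0\,dm=1$. Then $(\phi,1)=R^{-a}$ and $\cA(\phi)\le CR^{-a-\beta}$. Therefore
\begin{gather*}
(p,\phi)^2\le N(p)\cA(\phi)\le C\theta\e^{-2}R^{-a-\beta}=CR^{-2a}/\ell,\\
(p-\kappa g,\phi)^2\le C\cE(u)\|\Lambda^{-1/2}\phi\|^2\le C\theta R^{\beta-a}\le CR^{-2a}/\ell .
\end{gather*}
So $R^a(g,\phi)\to0$. By \eqref{osc}, the oscillation of $g$ on $[-2R,-R]$ is $O(\ell^{-1/2})$. Hence $g(-R)\to0$.

Now let $\zeta=\log(R/r)/\log(R/M_0)$ for $M_0\le r\le R$, extended by $1$ for $y>-M_0$ and by $0$ for $y<-R$. Lemma~\ref{l:N}(i) gives $N(\zeta)\le CR^{\beta-a}/\ell^2$, so $\lambda N(\zeta)\le C/\ell$. Since $DQ_0=c^-A_1r$ in the tail,
\[
\frac\delta\theta\cD(g,\zeta)=\frac{c^-A_1\ell}{\log(R/M_0)}\big(g(-M_0)-g(-R)\big)\to\nu\varrho .
\]
By \eqref{bal} and \eqref{cs}, $1-\varrho=\nu\varrho$. This completes the proof of Main Theorem~\ref{t1}. \qed

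\subsection{The proof of Main Theorem~\ref{t2}}
Let $f_\e$ be the solution on the time scale $\theta$ of Main Theorem~\ref{t1}. The solution on another time scale $\theta'$ is $f_\e(t\theta/\theta')$. Also $f(t)\to0$ in $\cH$ as $t\to\infty$, by dominated convergence in $\xi$.

\medskip\noindent{\bf Part (i).} Sufficiency is contained in Main Theorem~\ref{t1}. Conversely, assume that there is a fractional diffusion limit with parameters $\theta',\nu',\alpha'$, and take a Gaussian $\rho^0$. Along a subsequence, $\theta/\theta'\to\tau\in[0,\infty]$. Since the convergence in Main Theorem~\ref{t1} is uniform on $[0,\infty)$, the limit density is $\rho^0$ if $\tau=0$, and is $0$ if $\tau=\infty$. Hence $0<\tau<\infty$, and
\[
(e^{-\tau tT}1,1)=e^{-\nu'k^{\alpha'}t}\qquad\text{for all $t>0$ and almost every $k>0$}.
\]
By the spectral theorem, $1$ is an eigenfunction of $T$ with the positive eigenvalue $\nu'k^{\alpha'}/\tau$. This excludes (H1)--(H4), (K) and (T), and it gives $\alpha'=\alpha$ in (F1) and (F2). In the remaining cases we test the eigenvalue equation against $C_c^\infty(\R)$. In (Y1) and (Y2) the eigenvalue would be zero, and in (Y3) and (Y4) the function $\Lambda$ would be constant. Both are impossible.

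\medskip\noindent{\bf Part (ii).} The range \eqref{old} reads $0<a<b<\beta$ and $1+a/\beta<s<1+b/\beta$. It is covered by (H3), (Y1) and (Y2). In this range
\begin{equation}\label{ratio}
\frac{\e^{1+\mu}}{\e^2R_\delta^{\beta-a}}\to0,\qquad\text{because}\qquad\frac b\beta-1+s\,\frac{\beta-a}{\beta+b}>\frac{b^2-a^2}{\beta(\beta+b)}>0 .
\end{equation}
Also $\e^{1+\mu}/\e^s\to0$. So for $\theta'=\e^{1+\mu}$ we have $\theta/\theta'\to\infty$ in all three cases, and the first assertion follows.

We prove the second assertion directly, now with $\theta=\e^{1+\mu}$. Let $\varrho_\e(t,x)=\int_0^1\av{f_\e}dy$. By \eqref{osc} and \eqref{ent}, $f_\e(y)-\varrho_\e\to0$ in $L^2(dt\,dx\,dv)$ for every $y$. This convergence is uniform for $y\le0$, because $b>a$. Any weak limit of $f_\e$ is therefore a function $\rho\in L^\infty(\R^+;L^2(\R^d))$, and $\varrho_\e\rightharpoonup\rho$ along the same subsequence.

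Let $R=R_\delta$ and $\phi=\phi_0(r/R)$, with $\phi_0$ as in case (K). Since $\theta R^\beta\le1$, we have $\cA(\phi)\le CR^{-a-\beta}$. Let $v_1$ be the first coordinate of $v$, let $j=\av{v_1f_\e}$, and let $\varphi\in C_c^\infty((0,\infty)\times\R^d)$. The test function $v_1\varphi\phi$ has compact support in $y$, and gives
\[
\e\iint(v_1\,v\cdot\nabla_x\varphi\;f_\e,\phi)\,dx\,dt=\iint\big[-\theta(j,\phi)\p_t\varphi+\delta\cD(j,\phi)\varphi+(\Lambda j,\phi)\varphi\big]dx\,dt .
\]
The left side equals $\e R^{-a}\big(\kappa\iint\rho\,\p_{x_1}\varphi\,dx\,dt+o(1)\big)$. By \eqref{ent}, the right side is at most $C(\theta\cA(\phi))^{1/2}$ in absolute value, and this is $o(\e R^{-a})$ by \eqref{ratio}. Thus $\p_{x_1}\rho=0$. Since $\rho(t)\in L^2(\R^d)$, we conclude that $\rho=0$. \qed

\subsection{The weighted conservation law}\label{s:weight}
The proof in \cite{PST} multiplies \eqref{kin} by $\chi_0(y)=\int_{-\infty}^y(DQ_0)^{-1}dy'$, which belongs to $W_0$ under the assumptions made there and satisfies $L\chi_0=0$. However, its flux $DQ_0\chi_0'=1$ does not vanish at infinity, and $\cD(f_\e,\chi_0)=\int_\R\p_y\av{f_\e}dy$. For the no-flux solution, the resulting identity is
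\[
\p_t\iint q_\e\chi_0\,dv\,dy+\e^{-\mu}\operatorname{div}_x\iint v\,q_\e\chi_0\,dv\,dy=-\e^{s-1-\mu}\Big[\av{f_\e}\Big]_{y=-\infty}^{y=+\infty}.
\]
Equation (3.3) of \cite{PST} is this identity without its right side. The estimates \eqref{ent} bound that term only by $C\e^{(s-1-\mu)/2}$, which is large in the range \eqref{old}.

\section{Conclusion}

We have determined the macroscopic limit of \eqref{kin} for all $\sigma>1$, $\beta>0$, $n\in\R$ and $s>0$. Intracellular noise generates fractional diffusion at bounded speed exactly in the ranges \eqref{new1} and \eqref{new2}. Both require $n<\sigma$, so the noise must not grow too fast in the region where tumbling is rare, and in both the order depends on the tail of the equilibrium.

The range \eqref{old} contains three different behaviours, separated by $s=s_*$. Below this value the population follows an accelerated heat equation. At this value the cells move only while their internal state is at $y=-\infty$. Above it they leave every bounded region as soon as they reach that state. For instance, if $\sigma=2$, $n=3$ and $\beta=4$, then \eqref{old} is $5/4<s<3/2$, and $s_*=4/3$.

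We have not proved rates of convergence, and we have not considered the scalings $s\le0$. The effect of an external chemical signal on the two fractional regimes is also open.

\end{document}
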